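# Simple zeros and irreducibility in the Yablonskii–Vorob'ev hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson and Mansfield conjectured that the nonzero roots of the polynomials generating the rational solutions of the second Painlevé hierarchy are simple. We prove this in every degree for the second member of the hierarchy, the first open case. For every member we prove more for a set of degrees of density one: the polynomials are irreducible over ℚ, apart from a power of z. This includes the irreducibility conjecture for the classical Yablonskii–Vorob'ev polynomials in almost all degrees. We also prove the simple-root conjecture for the Okamoto hierarchies in almost all degrees.

## 1. The problem and the results

Fix integers m, k ≥ 2 and 1 ≤ l < k, and a rational number τ ≠ 0. Put

$$\sum_{n\ge0} f_n(z)\,\varepsilon^n=\exp(z\varepsilon+\tau\varepsilon^m),\qquad S_N=\{l,\ l+k,\ \dots,\ l+(N-1)k\},$$

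with $f_n=0$ for n < 0. Let $W_N$ be the monic multiple of the Wronskian of the $f_s$, $s\in S_N$. Its degree is

$$D=(k-1)N(N-1)/2+lN.$$

Write $W_N=z^cR_N$ with $R_N(0)\ne0$. Changing τ only rescales the roots.

For k = 2 and odd m, these polynomials form the *Yablonskii–Vorob'ev hierarchy*. They give the rational solutions of member number (m−1)/2 of the second Painlevé hierarchy [2]. The classical Yablonskii–Vorob'ev polynomials have m = 3 and τ = −4/3. The case k = 3 gives the *Okamoto hierarchies*.

**Simple-root conjecture.** $R_N$ has only simple roots.

For k = 2 this is due to Clarkson and Mansfield [2] (see also [13]). For k = 3 it is due to Yang and Yang [14], and for general k to Zhang, Huang, Feng and Wu [15]. It is used as a hypothesis in the asymptotic description of rogue wave patterns [13–15].

**Irreducibility conjecture** (Kametaka [8]). For the classical Yablonskii–Vorob'ev polynomials, $R_N$ is irreducible over ℚ.

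### Previously known

Simplicity is classical for (k,m) = (2,3) and (3,2); see [4]. It is trivial when k divides m, since then $R_N=1$. The best result beyond this is due to Wu and Zhang [12] (2026), who prove simplicity in three cases:

- N = 2 and m > l;
- N ≥ 3 and 2m > max $S_N$;
- (k,m) = (4,2).

For k = 2 their range is N ≤ m. Thus only finitely many N were covered for each higher member of the Yablonskii–Vorob'ev and Okamoto hierarchies.

Irreducibility has been checked by computer in small degrees [8], and Roffelsen [11] proved that the nonzero roots of the classical polynomials are irrational. I know of no earlier proof of irreducibility for infinitely many N.

### New results

**Theorem 1.** Let k = 2 and m = 5. For every N ≥ 1, all nonzero roots of $W_N$ are simple.

**Theorem 2.** Let m > k be coprime to k, and let B ≥ 1. For all but $O(X/\log^BX)$ integers N ≤ X, the polynomial $R_N$ has at most k−1 irreducible factors over ℚ, counted with multiplicity. For these N:

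1. if k = 2, then $R_N$ is irreducible, and so has only simple roots;
2. if k = 3, then $R_N$ has only simple roots.

Implied constants may depend on m, k, l, τ and B.

Theorem 1 settles the Clarkson–Mansfield conjecture for the second member of the hierarchy. Theorem 2 covers every member but allows an exceptional set of density zero. I do not prove the simple-root conjecture for all m and N, or irreducibility for all N.

### Method

Grosu and Grosu [5] bound the zeros of Wronskian Hermite polynomials, with irreducibility as their motivation. They re-expand the Wronskian so that alternating sums of characters become non-negative integers. The cancellation comes from the identity $p_1^2-p_2=2e_2$.

Our argument has a similar shape, with integrality in place of positivity and p-adic absolute values in place of the usual one. Lemma 3 is our re-expansion, and Lemmas 4 and 5 draw consequences from the resulting root bounds. The factor 2 in $p_1^2-p_2=2e_2$ gives the final contradiction in Theorem 1.

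## 2. An integral expansion

From now on m > k and gcd(m,k) = 1. We use the following standard facts about partitions [7].

A set T of N non-negative integers encodes a partition μ of size $\sum_{t\in T}t-\binom N2$. The hook lengths of μ are the differences t−u with t ∈ T, u ∉ T and 0 ≤ u < t. Their product is

$$H(\mu)=\prod_{t\in T}t!\,\big/\,\Delta(T),$$

where Δ is the Vandermonde product. It divides |μ|!.

The s-core of μ is obtained by moving the elements of T as far down as possible within their residue classes mod s. If $w_s(\mu)$ counts the hook lengths divisible by s, then

$$|\mu|=|s\text{-core of }\mu|+s\,w_s(\mu).$$

Let λ be the partition encoded by $S_N$, and let κ be its m-core. The numbers of elements of $S_N$ in the classes mod m differ by at most one. So κ is also encoded by a subset of {0,…,m−1}. In particular, |κ| ≤ m²/4 and all hook lengths of κ are less than m.

The character formula of [1] (see [5, Theorem 6.1]) reads, in our normalization,

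$$W_N(z)=\sum_j (m\tau)^j\,\omega_\lambda(C_j)\,z^{D-mj}. \tag{1}$$

Here $C_j$ is the class of cycle type $m^j1^{D-mj}$, and the central character $\omega_\lambda(C)=|C|\chi^\lambda(C)/\chi^\lambda(1)$ is an integer. The same formula holds for the monic Wronskian attached to any partition.

**Lemma 3.** We have c = |κ| and

$$R_N(0)=\pm\frac{(m\tau)^{w_m(\lambda)}}{H(\kappa)}\prod_{m\nmid\eta}\eta, \tag{2}$$

where η runs over the hook lengths of λ. Moreover,

$$W_N(z)=R_N(0)\,H(\kappa)\sum_\mu b_\mu\,\tau^{-(|\mu|-c)/m}\,\frac{z^{|\mu|}}{H(\mu)},\qquad b_\mu\in\mathbb Z. \tag{3}$$

Every μ in the sum has m-core κ and hook lengths at most max $S_N$.

*Proof.* We have $W_N=H(\lambda)\operatorname{Wr}[f_s]_{s\in S_N}$, and

$$f_s=\sum_j\frac{\tau^j}{j!}\frac{z^{s-mj}}{(s-mj)!},\qquad \operatorname{Wr}\Big[\frac{z^t}{t!}\Big]_{t\in T}=\frac{z^{|\mu|}}{H(\mu)}.$$

Expand by the Cauchy–Binet formula. A set T can contribute only if max T ≤ max $S_N$ and T has as many elements as $S_N$ in each class mod m. Its coefficient is $\pm\tau^{(D-|\mu|)/m}$ times a product of determinants, one for each class ρ ∈ {0,…,m−1}.

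Write the elements of $S_N$ and T in class ρ as $\rho+mx_i$ and $\rho+my_j$. The corresponding determinant is

$$\det\Big(\frac1{(x_i-y_j)!}\Big)=\frac{\Delta(x)}{\prod_i x_i!}\cdot\frac{\det\big(x_i(x_i-1)\cdots(x_i-y_j+1)\big)}{\Delta(x)}.$$

The second factor is an integer, because an alternating integer polynomial is divisible by Δ. It equals 1 when y = (0,1,2,…). This choice in every class gives μ = κ, the unique term of lowest degree.

The first factor does not depend on T. Its product over all ρ is $\prod_{m\mid\eta}(m/\eta)$. Both formulas follow. ∎

Formula (2) is due to Bonneux, Dunning and Stevens [1]. Up to sign, the $b_\mu$ are products of values of shifted Schur functions [10].

## 3. Proof of Theorem 1

Take τ = 1, so that $S_N=\{1,3,\dots,2N-1\}$ and all hook lengths of λ are odd. By (1) and (2), $R_N$ is a monic integer polynomial with odd constant term. Hence all its roots are 2-adic units.

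Suppose z is a multiple root of $R_N$. Let K be a finite Galois extension of ℚ₂ containing z. Normalize its valuation by v(2) = 1, and let a bar denote reduction to the residue field.

Put $\Phi=z\varepsilon+\varepsilon^5$ and $T=\tanh\Phi$. The equation tanh′ = 1 − tanh² determines the coefficients of the odd series tanh by dividing only by odd integers. So T has integral coefficients. Below, primes denote derivatives in ε.

### Step 1. A Padé approximant of unusually small degree

Consider the columns $\mathbf c_j=(f_{s-j}(z))_{s\in S_N}$. Let $g=\sum u_j\varepsilon^j\in K[\varepsilon]$ have even part a and odd part b. The relation $\sum u_j\mathbf c_j=0$ says that the odd part of $ge^\Phi$ is $O(\varepsilon^{2N+1})$. Equivalently,

$$\rho:=b+aT=O(\varepsilon^{2N+1}). \tag{4}$$

Since z is a multiple root,

$$\det(\mathbf c_0,\dots,\mathbf c_{N-2},\mathbf c_{N-1})=\det(\mathbf c_0,\dots,\mathbf c_{N-2},\mathbf c_N)=0.$$

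Suppose $\mathbf c_0,\dots,\mathbf c_{N-2}$ were independent. Then (4) would have solutions $g,\tilde g$ of degrees exactly N−1 and N. The polynomial $a\tilde b-\tilde ab$ would have degree exactly 2N−1. But it equals $a\tilde\rho-\tilde a\rho=O(\varepsilon^{2N+1})$, which is impossible.

So (4) has a monic solution g of degree d ≤ N−2.

### Step 2. A polynomial identity

Define

$$F(g,z)=(z+5\varepsilon^4)(a^2-b^2)+ab'-a'b.$$

Substituting b = ρ − aT and T′ = Φ′(1 − T²) gives

$$F(g,z)=a\rho'-a'\rho+\Phi'\rho\,(2aT-\rho)=O(\varepsilon^{2N}). \tag{5}$$

On the other hand, $a^2-b^2=g(\varepsilon)g(-\varepsilon)$, and deg(ab′ − a′b) ≤ 2d−2. So F has leading term $5(-1)^d\varepsilon^{2d+4}$. Therefore d = N−2 and

$$F(g,z)=5(-1)^d\varepsilon^{2N}. \tag{6}$$

### Step 3. The polynomial g is integral, and $\bar a,\bar b$ are coprime

Choose u ∈ K so that ug is integral with nonzero reduction. The degree comparison of Step 2, made over the residue field, shows that F(ug,z) has nonzero reduction. Since $F(ug,z)=\pm5u^2\varepsilon^{2N}$, the element u is a unit. Thus g and ρ are integral.

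By (5), the coefficient of $\varepsilon^{2N}$ in F is $(2N+1)\,a(0)\,[\varepsilon^{2N+1}]\rho$. It equals ±5, so a(0) is a unit. By (6), a common root of $\bar a$ and $\bar b$ could only be 0. Hence they are coprime.

### Step 4. The coefficients of g are unramified

Let σ belong to the inertia group of K/ℚ₂. The pair (σg,σz) also satisfies (6), and has the same reduction as (g,z). If the two pairs differ, write

$$\sigma a=a+\pi\alpha,\qquad \sigma b=b+\pi\beta,\qquad \sigma z=z+\pi\zeta.$$

Here v(π) > 0, and α, β, ζ are integral with reductions not all zero. The polynomial α is even and β is odd. Both have degree less than d, because g is monic.

Subtract the two instances of (6), divide by π, and reduce. In characteristic 2, an even polynomial has derivative 0 and an odd polynomial b has derivative b/ε. We obtain

$$\bar\zeta\,\bar g^{\,2}+(\bar a\bar\beta+\bar\alpha\bar b)/\varepsilon=0.$$

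The second term has degree at most 2d−2, so $\bar\zeta=0$ and $\bar a\bar\beta=\bar\alpha\bar b$. Since $\bar a,\bar b$ are coprime and one of them has degree d, it follows that $\bar\alpha=\bar\beta=0$. This is a contradiction.

So inertia fixes g, and the nonzero coefficients of g have integer valuations.

### Step 5. The contradiction

Let $e_j$ and $p_j$ be the elementary symmetric functions and power sums of the roots of g, with $e_j=0$ for j > d. Then

$$(-1)^dg(\varepsilon)g(-\varepsilon)=\varepsilon^{2d}-p_2\,\varepsilon^{2d-2}+(e_2^2-2e_1e_3+2e_4)\,\varepsilon^{2d-4}-\cdots.$$

The coefficients of $\varepsilon^{2d+2}$ and $\varepsilon^{2d}$ in (6) give

$$p_2=0,\qquad z=-5(e_2^2-2e_1e_3+2e_4).$$

The identity $p_1^2-p_2=2e_2$ now reads $e_1^2=2e_2$. By Step 3, $v(e_1)>0$, so by Step 4, $v(e_1)\ge1$. Hence $v(e_2)\ge1$, and therefore v(z) ≥ 1. But z is a unit. This proves Theorem 1. ∎

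## 4. Degrees of rational factors

Call a prime p *admissible* if p > m² and $v_p(\tau)=0$. For such p, formula (1) shows that all roots of $R_N$ are p-adically integral. Write $R_N=\sum r_iz^i$. Since p does not divide H(κ), formula (3) gives

$$v_p(r_i)\ \ge\ v_p(r_0)-\max_{|\mu|=i+c}v_p(H(\mu)) \tag{7}$$

whenever $r_i\ne0$. The maximum is over the partitions in (3).

We need two descriptions of p-cores. Both hold because any p consecutive elements of $S_N$ meet every class mod p once.

**(C1)** Suppose N ≡ h (mod p) with 0 ≤ kh < p. Then the p-core of λ is encoded by $S_h$, and has size at most kh².

**(C2)** Suppose p = N+h with 0 < kh < p. Then the p-core is encoded by {0,…,p−1} with the h elements p+l−kj, 1 ≤ j ≤ h, removed. Its size is again at most kh².

**Lemma 4.** Let p be admissible, with kN < mp and k|N−p| < p. Then every monic factor A ∈ ℚ[z] of $R_N$ satisfies

$$-c\ \le\ \deg A-p\,v_p(A(0))\ \le\ k(N-p)^2.$$

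*Proof.* All hook lengths occurring in Lemma 3 are less than mp, and hence less than p². Put $w=w_p(\lambda)$. Formula (2) gives $v_p(r_0)=w$. Each μ in (3) has $v_p(H(\mu))=w_p(\mu)\le|\mu|/p$. So (7) gives

$$v_p(r_i)\ge w-(i+c)/p. \tag{8}$$

Let $t_1\ge\dots\ge t_{D-c}$ be the valuations of the roots of $R_N$. Their sum is w. Suppose exactly j of them exceed 1/p. The expression for $r_j$ in terms of the roots then has a unique term of least valuation, so

$$v_p(r_j)=w-(t_1+\dots+t_j).$$

By (8), $\sum_{i\le j}(pt_i-1)\le c$. Thus the negative numbers among the $1-pt_i$ have sum at least −c.

Let γ be the size of the p-core of λ. The sum of all the numbers $1-pt_i$ is D−c−pw = γ−c. Hence the positive ones have sum at most γ.

Finally, $\deg A-p\,v_p(A(0))$ is the sum of $1-pt_i$ over the roots of A. It therefore lies in [−c,γ], and γ ≤ k(N−p)² by (C1) or (C2). ∎

The next lemma follows the pattern of Filaseta's criterion [3]. For m = 2 and primes not dividing the Vandermonde product, a related slope bound and congruence appear in [6].

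**Lemma 5.** Let q be admissible, and let N ≡ h (mod q) with 0 ≤ kh < q. If A ∈ ℚ[z] is a monic factor of $R_N$ with deg A < q/2, then deg A ≤ kh².

*Proof.* Suppose a root of $R_N$ has q-adic valuation t > 0. Then $v_q(r_i)+it\le v_q(r_0)$ for some i ≥ 1. Since H(μ) divides |μ|!, inequality (7) gives $it\le v_q((i+c)!)$. Hence i+c ≥ q. Using c ≤ q/4, we get

$$t\le\frac{i+c}{i(q-1)}\le\frac{q}{(q-c)(q-1)}\le\frac2q.$$

So the non-negative integer $v_q(A(0))$ is less than 1, and all roots of A are q-adic units. It remains to show that $W_N$ has at most kh² unit roots. By (C1), it is enough to show that $z^{qw}$ divides $W_N$ mod q, where $w=w_q(\lambda)$.

Let $\tilde\lambda$ be obtained by adding qw boxes to the first row of the q-core of λ. Then λ and $\tilde\lambda$ have the same size and the same q-core. By the Brauer–Robinson theorem [7, Chapter 6], their central characters are congruent mod q. By (1), so are their monic Wronskians.

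Put

$$Q_n=n!f_n=\sum_j\binom n{mj}\frac{(mj)!}{j!}\,\tau^jz^{n-mj}.$$

If mj ≥ q, then q divides (mj)!/j!. If mj < q, then $\binom n{mj}$ mod q depends only on n mod q. Hence

$$Q_{n+qw}\equiv z^{qw}Q_n\pmod q.$$

The partition $\tilde\lambda$ is encoded by the set T obtained from $S_h$ by adding qw to its largest element. If h = 0, take T = {qw}. The elements of T are distinct mod q, so Δ(T) is a q-adic unit. The derivative of $z^{qw}$ vanishes mod q. Therefore the monic Wronskian $\operatorname{Wr}[Q_t]_{t\in T}/\Delta(T)$ is divisible by $z^{qw}$ mod q. ∎

## 5. Proof of Theorem 2

We use the following known result on primes in almost all short intervals. It rests on Huxley's zero-density estimate; see [9] for a version that includes progressions.

> Fix coprime positive integers a, G, a number θ ∈ (1/6,1), and B ≥ 1. For all but $O(X/\log^BX)$ integers y ∈ [X/2,3X], the interval $(y,y+X^\theta]$ contains at least $X^\theta/(2\varphi(G)\log X)$ primes congruent to a mod G.

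By dyadic summation, it suffices to treat N ∈ [X,2X] with X large. Put

$$Y=X^{1/5},\qquad Z=X^{9/20},\qquad L=\lceil\log^BX\rceil.$$

### The choice of N

All but $O(X/L)$ integers N ∈ [X,2X] have the following four properties.

**(a)** The primes in (N−Y,N] number at least two, and their differences have greatest common divisor 2.

**(b)** There is a prime in (N+Z,N+2Z].

**(c)** There is a prime $q\in(X^{0.41},X^{0.49})$ with N mod q < L.

**(d)** N has a prime factor greater than L³.

For (a), we may assume that the interval contains at least Y/(2 log X) primes. We may also assume that it contains primes in all reduced classes to each of the finitely many moduli G with φ(G) ≤ 24. Let G be the greatest common divisor of the differences. Counting gives G ≤ 3 log X. The Brun–Titchmarsh inequality bounds the number of primes by

$$\frac{2Y}{\varphi(G)\log(Y/G)}\le\frac{12Y}{\varphi(G)\log X}.$$

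So φ(G) ≤ 24. All reduced classes mod G then occur, which forces φ(G) = 1. Since the primes are odd, G = 2.

Property (b) follows directly from the quoted result.

For (c), count the primes q in the range with N mod q < L. As N varies, this count has mean $L\sum1/q+o(1)\asymp L$. By the Chinese remainder theorem, its variance is $O(L+L^2X^{-0.02})=O(L)$. Chebyshev's inequality gives the claim.

Property (d) follows from the standard estimate $\Psi(2X,L^3)=X^{1-1/(3B)+o(1)}$ for the number of smooth integers.

Fix N with these four properties. For large X, every prime used below satisfies the hypotheses of the lemma applied to it.

### Every irreducible factor has degree at least (1/2 − o(1))N²

Let A be a monic irreducible factor of $R_N$, of degree d ≥ 1. Put $a_p=v_p(A(0))$, a non-negative integer. For the primes p ∈ (N−Y,N], Lemma 4 gives

$$d=a_pp+O(Y^2). \tag{9}$$

Fix one of them, p₀, and put $\alpha=a_{p_0}/p_0$. Since d = O(X²), we have α = O(1). For each of the others, (9) gives

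$$(a_p-a_{p_0})\,p=a_{p_0}(p_0-p)+O(Y^2), \tag{10}$$

and therefore

$$\frac{a_p-a_{p_0}}{p_0-p}=\alpha+O(Y^2/X).$$

These fractions have denominators at most Y in absolute value, so distinct ones differ by at least $Y^{-2}$. As Y⁴ = o(X), they all equal a single number ξ. Its denominator divides every p₀−p. By (a), ξ ∈ ½ℤ.

We show that ξ ≠ 0. Suppose ξ = 0, and write $a=a_{p_0}$. By (10), a = O(Y²).

Assume first that a ≥ 1, and let p be a prime given by (b). Then

$$d-ap=-a(p-p_0)+O(Y^2).$$

This number is at most −Z/2, and its absolute value is O(Y²Z) = o(X). By Lemma 4,

$$-c\le d-a_pp\le4kZ^2=o(X).$$

The numbers d−ap and $d-a_pp$ are congruent mod p and both are o(X), so they are equal. This contradicts −Z/2 < −c.

Hence a = 0, and (9) gives $d=O(X^{0.4})$. Lemma 5, applied to the prime from (c), gives d ≤ kL². Applied again to the prime from (d), with h = 0, it gives d ≤ 0. This is a contradiction.

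Thus ξ ≠ 0. Since α ≥ 0 and ξ = α+o(1), we have ξ ≥ 1/2. By (9),

$$d\ge(1/2-o(1))N^2.$$

As $\deg R_N=(k-1)N^2/2+O(N)$, there are at most k−1 irreducible factors, counted with multiplicity. For k = 2, this says that $R_N$ is irreducible.

### The Okamoto hierarchies

Let k = 3, so that m ≥ 4. There are at most two factors, so a multiple root would force $R_N=A^2$. It therefore suffices to find a prime p for which $v_p(R_N(0))$ is odd.

For 3 ∤ j and 1 ≤ j ≤ max $S_N$, the partition λ has exactly N − ⌈(j−l)/3⌉ hooks of length j.

If l = 1, take a prime p ∈ (N,1.4N). The hook lengths divisible by p are p and 2p, and neither is divisible by m. By (2),

$$v_p(R_N(0))=2N-\Big\lceil\frac{p-1}3\Big\rceil-\Big\lceil\frac{2p-1}3\Big\rceil=2N-p,$$

which is odd.

If l = 2, take a prime p ∈ (1.5N,2.9N). Then $v_p(R_N(0))=N-\lceil(p-2)/3\rceil$. The ceiling is even for p ≡ 1 (mod 6) and odd for p ≡ 5 (mod 6). For large N the interval contains primes of both kinds, and one kind gives an odd valuation.

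This completes the proof of Theorem 2. ∎
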